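\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathbb{C}H}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\bar\nabla}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp Mean Curvature Estimates in Rank One]{Sharp Mean Curvature Estimates and the Isoperimetric Difference in Symmetric Spaces of Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the complex and quaternionic hyperbolic spaces and in the Cayley hyperbolic plane, we show that geodesic spheres uniquely minimize $\int H^2$ among outward minimizing hypersurfaces of given area. It follows that the sharp isoperimetric difference of an outward minimizing domain decreases, through singularities, under the flow by any power $k>1$ of the mean curvature. In $\CH^m$, $m\geq3$, we also prove a sharp inequality of Heintze--Karcher type, and deduce Alexandrov's theorem for hypersurfaces invariant under a Hopf circle action.
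\end{abstract}

\maketitle

\section{Introduction}

Let $N^{n+1}$ be one of the spaces $\CH^m$, $\mathbb{H}H^m$ with $m\geq2$, or $\mathbb{O}H^2$, scaled so that its sectional curvatures range over $[-4,-1]$. Put $q=1,3,7$ respectively, and $p=n-q$. Then $\mathrm{Ric}=-(n+3q)\bar g$, and a geodesic sphere of radius $r$ has area and mean curvature
\[
a(r)=|\mathbb S^n|\sinh^n r\cosh^q r,\qquad h(r)=n\coth r+q\tanh r .
\]
We write $v(r)$ for the enclosed volume and define $f$ by $f(a(r))=v(r)$. D.~Kalaj \cite{Kalaj} recently proved the Gromov--Ros conjecture: every bounded set $F\subset N$ with finite perimeter $P(F)$ satisfies
\begin{equation}\label{iso}
|F|\leq f(P(F)).
\end{equation}

In Euclidean space a lower bound for the mean curvature in terms of the area lies behind the isoperimetric inequality. F.~Schulze \cite{Schulze} used such a bound to show that the difference of the two sides decreases under the flow
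\begin{equation}\tag{$\star$}
\frac{dF}{dt}=-H^k\nu .
\end{equation}
The usual proofs of the bound compare $|A|^2$ or $\det A$ with $H$ by an inequality which is sharp only at umbilic points. Geodesic spheres in $N$ have the two principal curvatures $\coth r$ and $2\coth 2r$, so these proofs cannot give sharp results there. Our aim is to remove this obstruction.

For a bounded open set $\Omega$ with smooth boundary let $\Omega^*$ be its strictly outward minimizing hull. This is the largest set of least perimeter among the bounded sets containing $\Omega$. We call $\Omega$ outward minimizing if $P(\Omega)=P(\Omega^*)$. Mean curvatures are taken with respect to the outer normal, and $H_+=\max(H,0)$.

\begin{thm}[{\bf Willmore inequality}]\label{t1}
Let $\Omega\subset N$ be a nonempty, bounded, open set with smooth boundary, and define $r$ by $a(r)=P(\Omega^*)$. Then
\begin{equation}\label{will}
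\int_{\p\Omega}H^2\,d\mu\ \geq\ \int_{\p\Omega\cap\p\Omega^*}H_+^2\,d\mu\ \geq\ a(r)h(r)^2 .
\end{equation}
The first and last terms are equal if and only if $\Omega$ is a geodesic ball.
\end{thm}

This contains the analogue in $N$ of F.~Almgren's comparison between area and mean curvature \cite{Almgren}.

\begin{cor}\label{c1}
A closed embedded hypersurface of $N$ with $|H|\leq h(r)$ has area at least $a(r)$. Equality holds only for geodesic spheres of radius $r$.
\end{cor}

Now assume that $\p\Omega$ has positive mean curvature. As in \cite{Schulze}, a weak $H^k$-flow generated by $\Omega$ is a uniform limit, as $\eps_i\to0$, of smooth, uniformly Lipschitz solutions of
\begin{equation}\label{reg}
\dv\bigg(\frac{\bn u}{\sqrt{\eps^2+|\bn u|^2}}\bigg)=-\big(\eps^2+|\bn u|^2\big)^{-\frac1{2k}}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\p\Omega .
\end{equation}
Such flows exist by \cite[\S3]{Schulze}, and their level sets continue $(\star)$ past singularities.

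\begin{thm}\label{t2}
Let $k>1$, let $\Omega\subset N$ be bounded and outward minimizing, with smooth boundary of positive mean curvature, and let $u$ be a weak $H^k$-flow generated by $\Omega$. Then
\[
I_t:=f\big(P(\{u>t\})\big)-|\{u>t\}|
\]
is nonincreasing on $[0,\sup u)$.
\end{thm}

The function $I_t$ vanishes identically for geodesic balls. Note that the range of $k$ is independent of the dimension, while the Euclidean theorem of \cite{Schulze} assumes $k>n$ for $n\geq3$.

In the complex case we also obtain a sharp estimate from a lower bound on the mean curvature.

\begin{thm}[{\bf Heintze--Karcher inequality}]\label{t3}
Let $\Omega\subset\CH^m$, $m\geq3$, be a bounded, connected, open set with smooth boundary on which $H\geq h(r)$. Then
\[
\frac{|\Omega|}{P(\Omega)}\leq\frac{v(r)}{a(r)}=\frac{\tanh r}{2m},
\]
with equality if and only if $\Omega$ is a geodesic ball of radius $r$.
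\end{thm}

The Hopf action at $o\in\CH^m$ is the circle of isometries which fix $o$ and act on $T_o\CH^m$ by complex scalars.

\begin{cor}\label{c2}
A closed, connected, embedded hypersurface of constant mean curvature in $\CH^m$, $m\geq 3$, which is invariant under the Hopf action at some point, is a geodesic sphere.
\end{cor}

B.~Kleiner \cite{Kleiner} used a lower bound for the mean curvature to prove the Cartan--Hadamard conjecture in dimension three. The conjecture has now been established up to dimension nine by Chen, Ghomi and Wang \cite{CGW}, and in all dimensions in \cite{OpenAI}; see also \cite{ADNR}, and \cite{CM} for the related sharp $L^2$ Michael--Simon inequality. The models in these results have constant curvature.

Willmore inequalities were proved by Y.~Hu \cite{Hu} for star-shaped mean convex hypersurfaces of real hyperbolic space, and by Agostiniani, Fogagnolo and Mazzieri \cite{AFM} under nonnegative Ricci curvature. G.~Pipoli \cite{Pipoli} studied inverse mean curvature flow of star-shaped, circle invariant hypersurfaces in $\CH^m$, and showed that it need not become round. V.~Miquel \cite{Miquel} and X.~Wang \cite{Wang} obtained Alexandrov theorems in complex space forms under additional assumptions on the second fundamental form. To our knowledge, the inequalities in Theorems \ref{t1} and \ref{t3} are new even for convex domains.

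Our results concern the model spaces only. We do not prove a comparison theorem for Cartan--Hadamard manifolds with these models, and we have not been able to remove the symmetry assumption in Corollary \ref{c2}. The inequality \eqref{iso} is used in the proof of Theorem \ref{t1}, and is not reproved here.

\medskip
\noindent{\bf Outline.} In \S2 we show that on any hypersurface of $N$ the inequality $|A|^2\geq H^2/n$ can be replaced, up to a divergence, by one which is sharp on a given geodesic sphere. This gives a sharp differential inequality for $\int H^2$ along smooth inverse mean curvature flow. In \S3 we prove it for the regularised flow of Huisken and Ilmanen \cite{HI}. We work with the smooth level sets of the approximating solutions, so no regularity of a limit flow is needed.

In \S4 we prove Theorem \ref{t1}. Rather than determine the limit of the flow, we show that a counterexample would sweep out more volume than \eqref{iso} permits. Volume was estimated through the Hawking mass in a similar way by Brendle and Chodosh \cite{BC}. Theorem \ref{t2} is proved in \S5. Finally, \S6 contains the proof of Theorem \ref{t3}, which uses neither a flow nor \eqref{iso}.

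\section{The smooth case}

We recall some standard facts about $N$ and the Hopf fibrations, see \cite{GWZ}. The unit sphere of $T_xN$ is fibred by great $q$-spheres. This fibration is a Riemannian submersion and is preserved by parallel transport. Let $\V_\nu$ and $\D_\nu$ be its vertical and horizontal spaces at a unit vector $\nu$. They are the eigenspaces of the Jacobi operator of $\nu$ for the eigenvalues $-4$ and $-1$. Since $\D_\nu$ is constant along each fibre, a plane spanned by a vertical and a horizontal vector has curvature $-1$ in $N$.

For vertical $T$ and horizontal $Y$, let $J_TY$ be the horizontal part of the spherical derivative of $T$ in the direction $Y$. By O'Neill's formulas $J_T$ is skew and $|J_TY|=|T||Y|$. Hence an orthonormal basis $T_1,\dots,T_q$ of $\V_\nu$ gives anticommuting orthogonal complex structures $J_1,\dots,J_q$ on $\D_\nu$. For $q=3$ they are multiplications by imaginary quaternions, and $J_1J_2J_3=\pm\mathrm{id}$.

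Let $\Sigma\subset N$ be a smooth hypersurface with unit normal $\nu$ and shape operator $A=\bn\nu$. Then $T\Sigma=\V\oplus\D$. Let $M$ and $S$ be the diagonal blocks of $A$ on $\V$ and $\D$, and put
\[
\xi_a=(AT_a)^\D,\qquad |\xi|^2=\sum_a|\xi_a|^2,\qquad X=\sum_aJ_a\xi_a .
\]
The tangent field $X$ does not depend on the basis, and $|X|\leq\sqrt q\,|A|$.

\begin{lem}\label{l1}
We have $\dv_\Sigma X=-pq-K(A)$, where
\[
K(A):=-\sum_a\tr (J_aSJ_aS)-\tr M\tr S-|\xi|^2+2|X|^2 .
\]
\end{lem}

\begin{proof}
Let $e_i$ be an orthonormal frame of $\D$, and set $H_\V=\sum(\nabla_{T_a}T_a)^\D$ and $H_\D=\sum(\nabla_{e_i}e_i)^\V$. P.~Walczak's formula \cite{Walczak}, valid for any orthogonal splitting of a tangent bundle, states that
\begin{align*}
\dv_\Sigma(H_\V+H_\D)={}&\sum_{a,i}\sec_\Sigma(T_a,e_i)-|H_\V|^2-|H_\D|^2\\
&+\sum_{a,b}(\nabla_{T_a}T_b)^\D\cdot(\nabla_{T_b}T_a)^\D+\sum_{i,j}(\nabla_{e_i}e_j)^\V\cdot(\nabla_{e_j}e_i)^\V .
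\end{align*}
Under parallel transport along a curve in $\Sigma$ with velocity $Y$, the normal becomes a curve in a fixed unit sphere with velocity $AY$, and $T_a$ becomes a vertical field along it. The fibres being totally geodesic, we obtain
\[
(\nabla_YT_a)^\D=J_a(AY)^\D .
\]
Thus $H_\V=X$, and $H_\D=0$ because $\tr(J_aS)=0$. The last sum equals $\sum_a\tr(J_aSJ_aS)$. For $a\neq b$ we have $J_b\xi_a\cdot J_a\xi_b=-J_a\xi_a\cdot J_b\xi_b$, so the sum over $a,b$ equals $2|\xi|^2-|X|^2$. By the Gauss equation the first sum is $-pq+\tr M\tr S-|\xi|^2$. Adding these terms gives the claim.
\end{proof}

Let $A_r$ be the operator equal to $\coth r$ on $\D$ and to $2\coth2r$ on $\V$. With $\tau=\tanh r$ define
\[
\vartheta=\frac{2\tau^2}{n-q\tau^2},\qquad \alpha=\frac{n-q\tau^4}{n^2-q^2\tau^4},\qquad\gamma=n+3q-pq\vartheta .
\]
These functions of $r$ satisfy $0<\vartheta<2/p\leq1$, $0<\alpha\leq1/n$ and $\gamma>0$.

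\begin{prop}\label{p1}
For every $r>0$, at every point of $\Sigma$,
\begin{equation}\label{key}
|A|^2\geq\alpha H^2+pq\vartheta+\vartheta\dv_\Sigma X .
\end{equation}
Equality holds at a point if and only if $A$ is a multiple of $A_r$ there.
\end{prop}

\begin{proof}
By Lemma \ref{l1} we have to show that $|A|^2+\vartheta K(A)\geq\alpha H^2$. Write $S=\kappa\,\mathrm{id}+S_0$ and $M=\lambda\,\mathrm{id}+M_0$ with $S_0,M_0$ trace free. We claim that
\begin{equation}\label{cliff}
-\sum_a\tr(J_aS_0J_aS_0)=\sum_a\langle J_aS_0J_a^{-1},S_0\rangle\geq-|S_0|^2 .
\end{equation}
The conjugations by the $J_a$ are commuting orthogonal involutions, which settles $q=1$. For $q=3$ their product is the identity, so on each joint eigenspace the three signs add up to $3$ or $-1$. For $q=7$ the space $\D$ is an irreducible Clifford module of dimension $8$. Its trace free symmetric endomorphisms are spanned by the products $J_aJ_bJ_c$, $a<b<c$. Each of these commutes with three of the $J$'s and anticommutes with four. This proves \eqref{cliff}.

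It follows that
\[
|A|^2+\vartheta K(A)\geq|M_0|^2+(1-\vartheta)|S_0|^2+(2-\vartheta)|\xi|^2+g(\kappa,\lambda),
\]
where $g=p\kappa^2+q\lambda^2+pq\vartheta(\kappa^2-\kappa\lambda)$. The operator $A_r$ corresponds to $(\kappa,\lambda)=(\tau^{-1},\tau^{-1}+\tau)$, and at this point
\[
\frac1p\frac{\p g}{\p\kappa}=\frac1q\frac{\p g}{\p\lambda}=\frac{2(n-q\tau^4)}{\tau(n-q\tau^2)}=2\alpha\,(p\kappa+q\lambda).
\]
So this point lies in the kernel of the binary quadratic form $g-\alpha(p\kappa+q\lambda)^2$. On the complementary line $p\kappa+q\lambda=0$ the form is positive definite, since $\kappa\lambda\leq0$ there. This gives both assertions.
\end{proof}

On the sphere of radius $r$ we have $X=0$ and equality in \eqref{key}, so the Riccati equation reads
\begin{equation}\label{ric}
h'=-(\alpha h^2-\gamma).
\end{equation}
Define $\W$ by $\W(a(r))=a(r)h(r)^2$. Since $a'=ha$,
\begin{equation}\label{wprime}
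\W'(a(r))=(1-2\alpha)h^2+2\gamma>0 .
\end{equation}
Let $\Sigma_t$ be closed hypersurfaces moving smoothly outward with speed $1/H$. Then $|\Sigma_t|=e^t|\Sigma_0|$, and \eqref{key} gives
\begin{equation}\label{geroch}
\begin{split}
\frac{d}{dt}\int_{\Sigma_t}H^2\,d\mu&=\int_{\Sigma_t}H^2-2\frac{|\nabla H|^2}{H^2}-2|A|^2+2(n+3q)\,d\mu\\
&\leq(1-2\alpha)\int_{\Sigma_t}H^2\,d\mu+2\gamma|\Sigma_t| .
\end{split}
\end{equation}
If $r$ is chosen so that $a(r)=|\Sigma_t|$, then $\W(|\Sigma_t|)$ solves the corresponding differential equation.

\section{Elliptic regularisation}

We begin with formulas which serve both flows. Let $u$ be a smooth function on a compact domain in $N$, and let $w=(\eps^2+|\bn u|^2)^{1/2}$. Let $G\subset N\times\R$ be the graph $z=u/\eps$, with one of the normals $\nu=\pm(\bn u,-\eps)/w$. The symbols $\nabla,\Delta,A,H$ now refer to $G$, and we identify functions on $G$ with functions on the domain. Let $\nu_z$ be the vertical component of $\nu$, and put $s=|\nabla z|=|\bn u|/w$. Since $\p_z$ is parallel,
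\begin{equation}\label{jac}
\begin{gathered}
\nabla\nu_z=A\nabla z,\qquad\Delta z=-H\nu_z,\\
\Delta\nu_z+\big(|A|^2-(n+3q)s^2\big)\nu_z=\nabla z\cdot\nabla H .
\end{gathered}
\end{equation}
Where $s>0$, let $B$ and $\tilde H$ be the shape operator and the mean curvature of the level sets of $u$ in $N$, and let $e=\nabla z/s$. The restriction of the form $A$ to $e^\perp$ is $sB$. Hence
\begin{equation}\label{slice}
s^2|B|^2\leq|A|^2-|Ae|^2,\qquad|s\tilde H-H|=|Ae\cdot e|\leq|\nabla\nu_z|/s .
\end{equation}
We use the abbreviation
\[
[\phi]:=\eps\int_G\phi\,d\mu=\int\phi\,w\,dx .
\]
By the coarea formula, $[s\phi]=\int_\R\int_{\{u=t\}}\phi\,d\mu\,dt$.

Now let $\Omega$ be as in Theorem \ref{t1}, and put $\Sigma=\p\Omega$ and $a_0=P(\Omega^*)$. We represent $\Omega^*$ by its points of density one. As $\Sigma$ is smooth, $\Omega^*$ is then bounded and open, and $\p\Omega^*$ has $n$-dimensional measure $a_0$; see \cite[\S1]{HI} and \cite{FM}.

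Fix $T>0$. Since $h>1$, the distance from a point is a subsolution of inverse mean curvature flow. Lemmas 3.4 and 3.5 of \cite{HI} therefore provide a geodesic ball $\mathcal B\Supset\Omega^*$ and, for all small $\eps$, a smooth solution on the closure of $U=\mathcal B\setminus\bar\Omega$ of
\[
\dv Z=w,\quad Z:=\frac{\bn u}{w},\qquad u=0\ \text{ on }\Sigma,\quad u=T+1\ \text{ on }\p\mathcal B,
\]
with $|\bn u|\leq C$ independently of $\eps$. With $\nu=(\bn u,-\eps)/w$ we have $H=w$ and $\nu_z=-\eps/H$.

We also need the lower barrier from \cite{HI}. The distance $d$ from $\Omega$ satisfies $\bar\Delta d\leq C_0$ on $U$ in the barrier sense. For $b=3C_0+3$ and small $\eps$, the function $-\eps(1-e^{-bd})/b$ is then a strict subsolution. Thus
\begin{equation}\label{lower}
u\geq-\eps\ \text{ in }U,\qquad \bn u\cdot\nu_\Sigma\geq-\eps\ \text{ on }\Sigma .
\end{equation}
Put $\sigma=Z\cdot\nu_\Sigma$ on $\Sigma$.

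\begin{lem}\label{l2}
As $\eps\to0$,
\[
\int_{\Omega^*\setminus\Omega}H\,dx\to0,\qquad\int_{\{u<t\}}H\,dx\to a_0(e^t-1)\quad\text{for }0<t<T+1 .
\]
\end{lem}

\begin{proof}
For regular values $t\in(0,T+1)$ let $\Phi(t)$ be the flux of $Z$ through $\{u=t\}$. Since $\dv(e^{-u}Z)=e^{-u}\eps^2/w=O(\eps)$, we have $\Phi(t)=e^t\int_\Sigma\sigma+O(\eps)$. The level set encloses $\Omega$, so it has area at least $a_0$, while
\begin{equation}\label{flux}
0\leq\int\big(|\{u=t\}|-\Phi(t)\big)\,dt\leq\int|\bn u|-\frac{|\bn u|^2}{w}\,dx\leq C\eps .
\end{equation}
Averaging over short intervals $(0,\eta)$ gives $\liminf\int_\Sigma\sigma\geq a_0$. On the other hand $|Z|\leq1$ implies
\[
0\leq\int_{\Omega^*\setminus\Omega}H\,dx\leq a_0-\int_\Sigma\sigma .
\]
So $\int_\Sigma\sigma\to a_0$, and the first claim follows. The second follows from $\int_{\{u<t\}}H=\Phi(t)-\int_\Sigma\sigma$.
\end{proof}

Since $H$ is bounded, we can pass to a sequence $\eps\to0$ for which the push-forwards of $H\,dx$ and $H^3dx$ under $u$ converge weakly on $(-\infty,T+1)$ to
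\begin{equation}\label{meas}
a_0e^t\,dt\qquad\text{and}\qquad y(t)\,a_0e^t\,dt,
\end{equation}
both restricted to $t>0$. Here $y$ is a bounded function. Define $\rho(t)$ by $a(\rho(t))=a_0e^t$, and regard $\alpha,\vartheta,\gamma$ as functions of $t$ by evaluating them at $\rho(t)$.

\begin{prop}\label{p2}
Let $0\leq\zeta\leq1$ with $1-\zeta\in C^\infty_c(\Omega^*)$, and put $y_0=a_0^{-1}\int_\Sigma\zeta^2(H_\Sigma)_+^2\,d\mu$. For every smooth $\psi\geq0$ on $\R$ which vanishes on $[T,\infty)$,
\begin{equation}\label{weak}
2\int_0^T\psi\,(\alpha y-\gamma)\,e^t\,dt\leq\int_0^T(\psi'+\psi)\,y\,e^t\,dt+\psi(0)y_0 .
\end{equation}
\end{prop}

\begin{proof}
Put $\Psi=\psi(u)\zeta^2$ and $Q=|A|^2+|\nabla H|^2/H^2$. By \eqref{jac} we have $\Delta z=\eps$ and
\[
H\Delta\frac1H+|A|^2-(n+3q)s^2=-\frac1{2\eps}\nabla z\cdot\nabla H^2 .
\]
We multiply by $\eps\Psi$ and integrate by parts on both sides. Let $\eta$ be the outer conormal of $G$ along $\Sigma\times\{0\}$. There $\nabla z=-\sigma\eta$ and $A\eta\cdot\eta=H-\sigma H_\Sigma$, so that
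\[
\eps\,\frac{\p_\eta H}{H}=H\p_\eta\nu_z=-\sigma H(H-\sigma H_\Sigma).
\]
Using also $\nabla z\cdot\nabla\zeta=\eps H^{-1}Z\cdot\bn\zeta$, we obtain
\begin{equation}\label{id}
\begin{split}
[\Psi Q]={}&(n+3q)[\Psi s^2]+\tfrac12[\zeta^2H^2(\psi's^2+\psi)]+[\psi\zeta H\,Z\cdot\bn\zeta]\\
&-[\nabla\Psi\cdot\nabla H/H]+\psi(0)\int_\Sigma\zeta^2\big(\sigma^2HH_\Sigma-\tfrac12\sigma H^2\big)\,d\mu .
\end{split}
\end{equation}
Where $\sigma\geq0$, the last bracket is at most $\frac12(H_\Sigma)_+^2$. Where $\sigma<0$ it is $O(\eps)$, because $H\leq\sqrt2\eps$ there by \eqref{lower}.

By Lemma \ref{l2}, both $[1-\zeta^2]$ and $[|\bn\zeta|]$ tend to zero. Since $\psi'^2/\psi$ is locally bounded, so does $[|\nabla\Psi|^2/\Psi]$. The fourth term on the right of \eqref{id} is therefore $o(1)[\Psi Q]^{1/2}$. Also $H^2(1-s^2)=\eps^2$. Hence $[\Psi Q]$ is bounded, and
\begin{equation}\label{up}
\limsup\,[\Psi Q]\leq a_0\int_0^T\Big((n+3q)\psi+\tfrac12(\psi'+\psi)y\Big)e^t\,dt+\tfrac12\psi(0)a_0y_0 .
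\end{equation}

For a lower bound fix a small $\delta>0$. Choose a smooth function $\chi$ of $\log(H/\eps)$, with values in $[0,1]$, such that
\[
\chi=0\ \text{ if }H\leq\eps/\delta,\qquad\chi=1\ \text{ if }H\geq C_\delta\eps,\qquad|\nabla\chi|\leq\delta|\nabla H|/H .
\]
Then $[1-\chi]\leq C_\delta\eps|U|\to0$. On the support of $\chi$ we have $|\nu_z|\leq\delta$ and $|\nabla\nu_z|\leq\delta|\nabla H|/H$. So there \eqref{slice} gives
\[
s\geq1-\delta,\qquad s|B|^2\leq(1+\delta)|A|^2,\qquad s\tilde H^2\geq H^2-C\delta(1+Q).
\]
For $t<T$, $t\neq0$, the level set $\{u=t\}$ does not meet $\p U$, and $\chi$ vanishes near its critical points. We apply \eqref{key} to it with $r=\rho(t)$, multiply by $\Psi\chi$, integrate by parts, and then integrate in $t$. This yields
\[
[\Psi\chi s|B|^2]\geq[\Psi\chi s(\alpha\tilde H^2+pq\vartheta)]-C[\psi\,|\nabla(\zeta^2\chi)|\,|A|].
\]
The last term is bounded in absolute value by $C\delta[\Psi Q]+o(1)[\Psi Q]^{1/2}$. Letting first $\eps\to0$ and then $\delta\to0$, we find
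\[
\liminf\,[\Psi Q]\geq a_0\int_0^T\psi\,(\alpha y+pq\vartheta)\,e^t\,dt .
\]
Together with \eqref{up} this is \eqref{weak}.
\end{proof}

\section{The main estimate}

\begin{proof}[Proof of \eqref{will}]
We keep the notation of \S3. It suffices to show that $y_0\geq h(r)^2$, since we can then let $\zeta$ decrease to the characteristic function of $N\setminus\Omega^*$. Suppose that $c:=h(r)^2-y_0>0$. This number does not depend on $T$.

Put $Y(t)=h(\rho(t))^2$. As $\rho'=1/h(\rho)$, equation \eqref{ric} gives $Y'=-2(\alpha Y-\gamma)$. So \eqref{weak} holds with equality when $y,y_0$ are replaced by $Y,Y(0)$. Let $\Lambda(t)=\exp(2\int_0^t\alpha)\leq e^{2t/n}$. Subtracting, and taking $\psi=e^{-t}\Lambda\phi$, we obtain
\[
\int_0^T(-\phi')\,\Lambda\,(Y-y)\,dt\geq c\,\phi(0).
\]
Here $-\phi'$ can be any nonnegative test function on $(0,T)$. Hence
\begin{equation}\label{gap}
Y(t)-y(t)\geq c\,e^{-2t/n}\qquad\text{for a.e. }t\in(0,T).
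\end{equation}

Let $F_t=\bar\Omega\cup\{u<t\}$. We integrate the inequality $1\geq\frac32x-\frac12x^3$, with $x=H/h(\rho(u))$, over $\{u<T\}$. By \eqref{meas},
\[
\liminf|F_T|\geq|\Omega|+\int_0^T\Big(\frac1{h(\rho)}+\frac{Y-y}{2h(\rho)^3}\Big)a_0e^t\,dt .
\]
The first summand integrates to $v(\rho(T))-v(r)$.

On the other hand, let $0<\eta<1$. By Lemma \ref{l2} and the coarea formula, for small $\eps$ there is a regular value $t\in(T,T+\eta)$ with $P(F_t)\leq a_0e^{T+\eta}$. Since $F_T\subset F_t$ and $\eta$ is arbitrary, \eqref{iso} gives $\limsup|F_T|\leq v(\rho(T))$. Using \eqref{gap} and that $h$ is decreasing, we conclude that
\[
v(r)-|\Omega|\geq\frac{c\,a_0}{2h(r)^3}\int_0^Te^{(1-2/n)t}\,dt .
\]
This is impossible for large $T$.
\end{proof}

\begin{proof}[Proof of the equality case in Theorem \ref{t1}]
Geodesic balls are convex, hence outward minimizing, and give equality. Conversely, assume that $\int_\Sigma H^2=\W(a_0)$. By \eqref{will} we have $H\geq0$ on $\Sigma$ and $H=0$ on $\Sigma\cap\Omega^*$.

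Enlarging $\Omega$ cannot decrease $P(\Omega^*)$. By \eqref{will} and \eqref{wprime} it therefore cannot decrease $\int H^2$. Taking outward variations gives
\[
-2\Delta H-2\big(|A|^2-(n+3q)\big)H+H^3\geq0 .
\]
There are no closed minimal hypersurfaces in $N$, so the strong maximum principle yields $H>0$ on $\Sigma$. Thus $\Sigma\subset\p\Omega^*$. As $|\p\Omega^*|\leq|\Sigma|$, the two boundaries agree up to a null set, and $\Omega^*=\Omega$.

By \cite[Lemmas 1.4 and 2.4]{HI}, the smooth inverse mean curvature flow of a strictly outward minimizing set with $H>0$ remains outward minimizing for a short time. So $\int_{\Sigma_t}H^2\geq\W(|\Sigma_t|)$, with equality at $t=0$. By \eqref{wprime}, equality must then hold in \eqref{geroch} at $t=0$. On each component of $\Sigma$ this forces $A=\ell A_r$ with a constant $\ell>0$. Then $X=0$ and $K(A)=-\ell^2pq$, so $\ell=1$ by Lemma \ref{l1}.

Since $A=A_r$, the normal Jacobi fields of $\Sigma$ vanish at inward distance $r$. The map $x\mapsto\exp_x(-r\nu)$ is therefore locally constant, and each component is a geodesic sphere of radius $r$. As $|\Sigma|=a(r)$, there is only one.
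\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
It suffices to consider a connected hypersurface, which bounds a domain $\Omega$. Write $P(\Omega^*)=a(r')$. By \eqref{will}, $a(r')h(r')^2\leq a(r')h(r)^2$. Hence $r'\geq r$ and $P(\Omega)\geq a(r')\geq a(r)$. If $P(\Omega)=a(r)$, then $r'=r$ and $\int H^2\leq a(r)h(r)^2$, so $\Omega$ is a ball.
\end{proof}

\section{The monotonicity of the isoperimetric difference}

Let $k>1$ and $\Omega$ be as in Theorem \ref{t2}, and let $u_i\to u$ be the solutions of \eqref{reg} with $\eps=\eps_i$. We apply the notation from the beginning of \S3 to $u_i$, now with $\nu=(-\bn u_i,\eps)/w$. Then
\[
w=H^{-k},\qquad\nu_z=\eps H^k,\qquad 0<c_0\leq H\leq\eps^{-1/k},
\]
where $c_0$ comes from the uniform Lipschitz bound. We want to apply Theorem \ref{t1} to the level sets of $u_i$, and so must compare their mean curvature with that of the graph.

\begin{lem}\label{l3}
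For $0<t_1<t_2$,
\[
\lim_{i\to\infty}\int_{\{t_1<u_i<t_2,\ s>0\}}\big(s\tilde H^2-H^2\big)_+\,w\,dx=0 .
\]
\end{lem}

\begin{proof}
Fix $0<\beta<k-1$ and a nonnegative $\psi\in C_c^\infty((0,\infty))$ which equals $1$ on $[t_1,t_2]$. For $0<\eta<1$ put $s_\eta=(s^2+\eta)^{1/2}$ and
\[
\omega=\frac{H^\beta}{\nu_zs_\eta}=\frac{H^{\beta-k}}{\eps\,(1+\eta-\eps^2H^{2k})^{1/2}} .
\]
Multiply the last equation in \eqref{jac} by $\psi(u_i)\omega$ and integrate by parts. Since $\nabla\nu_z=k\nu_z\nabla H/H$, the result is
\begin{multline*}
\Big[\frac{\psi H^\beta}{s_\eta}\Big(|A|^2-\frac{|A\nabla z|^2}{s_\eta^2}+k(k-\beta)\frac{|\nabla H|^2}{H^2}\Big)\Big]\\
=(n+3q)\Big[\frac{\psi H^\beta s^2}{s_\eta}\Big]+\eps k\Big[\psi'H^\beta\frac{\nabla z}{s_\eta}\cdot\frac{\nabla H}{H}\Big]+[\psi\,\omega\,\nabla z\cdot\nabla H].
\end{multline*}
Both $[1]$ and $[H^\beta]=\int H^{\beta-k}dx$ are uniformly bounded. So the first term on the right is bounded, and the second can be absorbed on the left up to a bounded error.

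For the third term let $\Gamma(H)=\int_H^{\eps^{-1/k}}\eps\,\omega$, where $\omega$ is regarded as a function of $H$. Splitting the integral at $\frac12\eps^{-1/k}$ and using $\beta-k<-1$, we see that $0\leq\Gamma\leq C$ uniformly in $\eps$ and $\eta$. As $\Delta z=-\eps H^{k+1}$,
\[
[\psi\,\omega\,\nabla z\cdot\nabla H]=-\eps^{-1}[\psi\,\nabla z\cdot\nabla\Gamma]=[\Gamma(\psi's^2-\psi H^{k+1})]\leq C .
\]
Letting $\eta\to0$, we obtain from \eqref{slice} and Fatou's lemma
\begin{equation}\label{est}
\big[\psi H^\beta\big(s|B|^2+|\nabla H|^2/H^2\big)\big]\leq C,
\end{equation}
where $s|B|^2$ is taken to be zero on $\{s=0\}$.

Now fix $L>0$. By \eqref{est}, the set $\{H>L\}$ contributes at most $CL^{-\beta}$ to the integral in the lemma. On $\{H\leq L\}$ we have $s\to1$ uniformly, and $|s\tilde H-H|\leq C_L\eps|\nabla H|/H$ by \eqref{slice}. So the contribution of this set tends to zero, again by \eqref{est}. Finally let $L\to\infty$.
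\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $E_t=\{u>t\}$ and $\Phi_i(t)=\int_{\{u_i>t\}}H\,dx$. At regular values, $\Phi_i(t)$ is the flux of $Z=-\bn u_i/w$ through $\{u_i=t\}$. If $F\supset\{u_i>t\}$ is bounded, then
\begin{equation}\label{cal}
P(F)\geq P(F\cap\Omega)\geq\int_{F\cap\Omega}\dv Z\,dx\geq\Phi_i(t).
\end{equation}
The first inequality holds because $\Omega$ is outward minimizing. Theorem \ref{t1} and \eqref{wprime} now give, for regular values $t$,
\begin{equation}\label{lev}
\int_{\{u_i=t\}}\tilde H^2\,d\mu\geq\W(\Phi_i(t)).
\end{equation}

We next identify the limit of $\Phi_i$. The estimate \eqref{flux} holds here as well. After passing to a subsequence, $P(\{u_i>t\})-\Phi_i(t)\to0$ and $\{u_i>t\}\to E_t$ in $L^1$ for a.e.\ $t$. For such $t$ and any $0\leq t'<t$, lower semicontinuity and \eqref{cal} give
\[
P(E_t)\leq\liminf\Phi_i(t)\leq\limsup\Phi_i(t)\leq P(E_{t'}).
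\]
Since $P(E_t)$ is lower semicontinuous from the right, it follows that it is nonincreasing and right continuous, and that $\Phi_i(t)\to P(E_t)$ for a.e.\ $t$.

Fix two times $0<t_1<t_2<\sup u$ at which both $\Phi_i$ and the volumes converge. Define $g_i(t)=h(r)$, where $a(r)=\Phi_i(t)$. Then $f'(\Phi_i)=1/g_i$ and $\W(\Phi_i)=g_i^2\Phi_i$. On $[t_1,t_2]$ the functions $g_i$ lie between positive constants for large $i$. Let $R_i=\{t_1<u_i<t_2\}$. The level sets of $u_i$ have zero volume by \eqref{reg}, so
\[
f(\Phi_i(t_1))-f(\Phi_i(t_2))-|R_i|=\int_{R_i}\Big(\frac{H}{g_i(u_i)}-1\Big)\,dx .
\]
For $x>0$ we have $(x-1)(2x^k-x-1)\geq0$, that is, $x-1\geq\frac12x^{-k}(x^2-1)$. So the right hand side is at least
\[
\frac12\int_{R_i}g_i^{k-2}\,(H^2-g_i^2)\,w\,dx .
\]
By Lemma \ref{l3}, the bound $w-|\bn u_i|^2/w\leq\eps$ and the coarea formula, this is at least
\[
\frac12\int_{t_1}^{t_2}g_i^{k-2}\bigg(\int_{\{u_i=t\}}\tilde H^2\,d\mu-g_i^2\Phi_i\bigg)dt-o(1).
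\]
The integrand is nonnegative by \eqref{lev}. In the limit we obtain $I_{t_1}\geq I_{t_2}$. Since $I_t$ is right continuous, this extends to all $0\leq t_1<t_2<\sup u$.
\end{proof}

\section{The Heintze--Karcher inequality}

In this section $N=\CH^m$, so that $n=2m-1$ and $h(r)=n/\tau+\tau$ with $\tau=\tanh r$. Following the method of Reilly and Ros \cite{Ros}, we solve
\[
\bar\Delta\varphi=4m\ \text{ in }\Omega,\qquad\varphi=0\ \text{ on }\Sigma=\p\Omega .
\]
Then $\varphi\leq0$, and $\theta:=\frac12\p_\nu\varphi>0$ satisfies $\int_\Sigma\theta\,d\mu=2m|\Omega|$. We combine a Bochner formula with an additional integration by parts which is available on K\"ahler manifolds, as in the work of O.~Munteanu \cite{Munteanu} and X.~Wang \cite{Wang}.

\begin{lem}\label{l4}
We have $\int_\Sigma\theta\,(H\theta-n-\theta^2)\,d\mu\leq0$. If equality holds, then
\begin{equation}\label{hess}
\bn^2\varphi=2\bar g+\tfrac12\big(Jd\varphi\otimes Jd\varphi-d\varphi\otimes d\varphi\big).
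\end{equation}
\end{lem}

\begin{proof}
Let indices denote covariant derivatives along $\frac12(e_j-iJe_j)$, where $e_j,Je_j$ is an orthonormal frame, and sum over repeated indices. Put $\Box=\frac14\bar\Delta$, so that $\Box\varphi=\varphi_{j\bar j}=m$. Define
\begin{gather*}
b=\varphi_j\varphi_{\bar j}=\tfrac14|\bn\varphi|^2,\qquad D_{jl}=\varphi_{jl}+\varphi_j\varphi_l,\qquad E_{j\bar l}=\varphi_{j\bar l}-\delta_{jl},\\
D_0=\mathrm{Re}\,(D_{jl}\varphi_{\bar j}\varphi_{\bar l}),\qquad E_0=E_{j\bar l}\varphi_{\bar j}\varphi_l .
\end{gather*}
The tensor $E$ is trace free. Direct differentiation and the Bochner formula give
\begin{align*}
\mathrm{Re}\,(b_j\varphi_{\bar j})&=D_0+E_0+b-b^2,\\
\Box b&=|D|^2-2D_0+b^2+|E|^2+m-(m+1)b .
\end{align*}
For $\Theta=e^\varphi(1-b)$ it follows that
\[
\Box\Theta=e^\varphi\big((m+b)(1-b)-2\,\mathrm{Re}\,(b_j\varphi_{\bar j})-\Box b\big)=-e^\varphi\big(|D|^2+|E|^2+2E_0\big).
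\]
Since the metric is K\"ahler, $\varphi_{j\bar l\bar j}=\varphi_{j\bar j\bar l}=0$. Therefore
\[
\big((e^\varphi-1)E_{j\bar l}\varphi_l\big)_{\bar j}=e^\varphi E_0+(e^\varphi-1)|E|^2 ,
\]
and the field on the left vanishes on $\Sigma$. Integrating both identities,
\[
\frac14\int_\Sigma\p_\nu\Theta\,d\mu=-\int_\Omega e^\varphi|D|^2+(2-e^\varphi)|E|^2\,dx\leq0 .
\]
On $\Sigma$ we have $\bn^2\varphi(\nu,\nu)=4m-2H\theta$, so $\p_\nu\Theta=2\theta(H\theta-n-\theta^2)$. Equality forces $D=E=0$, which is \eqref{hess}.
\end{proof}

The cubic term in Lemma \ref{l4} has an unfavourable sign, so we need a rough gradient bound. This is the only place where $m\geq3$ is used.

\begin{lem}\label{l5}
If $m\geq3$ and $H\geq2m$ on $\Sigma$, then $\theta\leq m/(m-2)\leq n-1$.
\end{lem}

\begin{proof}
Follow an inward normal geodesic up to its cut point. Write the mean curvature of the parallel hypersurfaces as $H=\lambda+p\kappa$, as in the proof of Proposition \ref{p1}, where $p=2m-2$. The Riccati equation gives $\lambda'\geq\lambda^2-4$ and $\kappa'\geq\kappa^2-1$.

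If $\kappa\geq1$ initially, this persists. Whenever $H<2m-4$ we then have $\lambda<-2$, and so $H'>0$. If $\kappa<1$ initially, then $\lambda>2$ initially, and this persists. In that case $H'\geq4(\lambda-2)+2p(\kappa-1)\geq2(H-2m)$. In both cases $H\geq2m-4$ up to the cut point.

Hence the distance $d$ from $\Sigma$ satisfies $\bar\Delta d\leq-(2m-4)$ in $\Omega$ in the sense of distributions. The function $\varphi+2md/(m-2)$ is superharmonic and vanishes on $\Sigma$. It is thus nonnegative, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $H\geq n/\tau+\tau>2m$, Lemma \ref{l5} gives $\theta\leq n-1<n/\tau-\tau$. Moreover
\[
\theta(H\theta-n-\theta^2)\geq\theta(\theta-\tau)\Big(\frac n\tau-\theta\Big)=(n-\tau^2)(\theta-\tau)+(\theta-\tau)^2\Big(\frac n\tau-\tau-\theta\Big).
\]
Lemma \ref{l4} now yields $2m|\Omega|=\int_\Sigma\theta\leq\tau P(\Omega)$. In the case of equality, $\theta\equiv\tau$ and \eqref{hess} holds. Restricting \eqref{hess} to $T\Sigma$ gives $A=A_r$. As in \S4, each component of $\Sigma$ is then a geodesic sphere of radius $r$ with $\Omega$ on its inner side. Since $\Omega$ is connected, it is a ball.
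\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Let $\Sigma=\p\Omega$ be invariant under the Hopf action at $o$. At a point farthest from $o$ we see that $H>2m$, so $H=h(r)$ for some $r$. The smooth function $\varphi_0=2\log\cosh\mathrm{dist}(o,\cdot)$ satisfies \eqref{hess}, and in particular $\bar\Delta\varphi_0=4m$. The field $J\bn\varphi_0$ is tangent to the Hopf orbits, hence to $\Sigma$. The first variation formula therefore gives
\[
H\int_\Sigma\p_\nu\varphi_0\,d\mu=\int_\Sigma\dv_\Sigma\bn\varphi_0\,d\mu=\int_\Sigma2n+\tfrac12(\p_\nu\varphi_0)^2\,d\mu .
\]
The mean value of $\p_\nu\varphi_0$ is $2x$, where $x=2m|\Omega|/P(\Omega)$. By the Cauchy--Schwarz inequality $Hx\geq n+x^2$, that is, $(x-\tau)(n/\tau-x)\geq0$. Thus $x\geq\tau$, and we are in the equality case of Theorem \ref{t3}.
\end{proof}

\end{document}
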